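# A short proof that biclique-free graphs of bounded merge-width have bounded expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drabik, Dumas, Mählmann, Przybyszewski and Toruńczyk proved that a $K_{t,t}$-free graph of radius-$(3r+1)$ merge-width at most $d$ has radius-$r$ separation-width, and hence strong $r$-coloring number, $O(d^2t^3)$. We give a self-contained one-page proof that builds the vertex order by a greedy matching procedure. It also improves the bound on separation-width to $2d(t^2-1)$ and needs only radius $3r$. The linear dependence on $d$ is optimal.

## 1. Introduction

### Definitions

Let $G=(V,E)$ be a finite simple graph, and write $N(v)$ for the open neighborhood of $v$ in $G$. The graph is *$K_{t,t}$-free* if it has no $K_{t,t}$ subgraph. A class is *weakly sparse* if, for some $t$, all its members are $K_{t,t}$-free.

For a partition $\mathcal P$ of $V$, a *$\mathcal P$-flip* of $G$ is obtained by choosing some pairs of parts, possibly equal, and complementing adjacency between the parts of each chosen pair. A *stage* is a triple $(\mathcal P,R,H)$ in which $H$ is a $\mathcal P$-flip of $G$ and $E(H)\subseteq R\subseteq\binom V2$. We write $\operatorname{dist}_R$ for distance in the graph $(V,R)$.

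We use the same definition of merge-width as [1], which comes from [4]. A *restrained flip sequence* is a sequence of stages $(\mathcal P_i,R_i,H_i)$, $1\le i\le m$, such that

- $\mathcal P_1=\{V\}$, each $\mathcal P_{i+1}$ refines $\mathcal P_i$, and $\mathcal P_m$ consists of singletons;
- $\binom V2=R_1\supseteq R_2\supseteq\dots\supseteq R_m=\emptyset$.

Its *radius-$r$ width* is the least $d$ such that, for every $i<m$, every ball of radius $r$ in $(V,R_i)$ meets at most $d$ parts of $\mathcal P_{i+1}$. The *merge-width* $\operatorname{mw}_r(G)$ is the minimum radius-$r$ width of such a sequence.

For $S\subseteq V$ and $v\notin S$, let $\operatorname{sep}_r(v/S)$ be the set of vertices of $S$ reachable from $v$ by a path in $G$ of length at most $r$ with no inner vertex in $S$. The *separation-width* $\operatorname{sw}_r(G)$, introduced in [1], is the least $k$ for which some linear order of $V$ satisfies $|\operatorname{sep}_r(v/S)|\le k$ for all prefixes $S$ and all $v\notin S$.

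The *strong coloring number* $\operatorname{scol}_r(G)$ of Kierstead and Yang [5] is the minimum, over linear orders of $V$, of $1+\max_v|\operatorname{sep}_r(v/\{u:u<v\})|$. Thus $\operatorname{scol}_r(G)\le\operatorname{sw}_r(G)+1$.

### Previous results

Dreier and Toruńczyk [4, Corollary 1.8] proved that a class has bounded expansion if and only if it is weakly sparse and has bounded merge-width. Their proof of the harder, "if", direction passes through flip-width and a theorem of Toruńczyk [6]. It does not construct a vertex order.

Drabik, Dumas, Mählmann, Przybyszewski and Toruńczyk gave a direct and quantitative proof. Their main technical result [1, Lemma 1.4 and Section 6.3] states that, for $K_{t,t}$-free $G$ and $r\ge1$,

$$
\operatorname{mw}_{3r+1}(G)\le d\quad\Longrightarrow\quad \operatorname{sw}_r(G),\ \operatorname{scol}_r(G)=O(d^2t^3). \tag{1}
$$

To my knowledge, this is the best previous bound, and theirs is the only previous direct proof.

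### The new result

**Theorem 1.** *Let $G$ be a $K_{t,t}$-free graph and let $r\ge1$. Then*

$$
\operatorname{scol}_r(G)-1\ \le\ \operatorname{sw}_r(G)\ \le\ 2(t^2-1)\operatorname{mw}_{3r}(G).
$$

Since $\operatorname{mw}_{3r}\le\operatorname{mw}_{3r+1}$, this implies (1). As in [1], the order is constructed explicitly from a restrained flip sequence.

The main contribution is the simpler proof. The proof in [1] first normalizes the sequence. It then deletes, at each stage, the small parts and the vertices almost complete to a big part. To bound a separator, it splits the separator into four classes and proves five claims. Three of these claims trace deleted vertices back to the earlier parts that caused their deletion.

We instead delete a vertex only when it can be given a *partner*, with vertices in the same part receiving different partners. The partners remain valid at all later stages, so no part ever contains $t^2$ deleted vertices. A separator then consists of the deleted vertices of $d$ parts and the partners of the deleted vertices of $d$ parts. There is no normalization, no distinction between big and small parts, and no tracing back.

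Three ideas are borrowed. The three-step detour and the count $t^2-t(t-1)=t$ in Lemma 2 also occur in [1, Section 3]. Ordering vertices by the time they are deleted along a refining sequence follows [1] and, for twin-width, [3]. Lemma 3 is a variant of the folklore fact that the endpoints of a maximal matching form a vertex cover. No outside result is used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Let $G$ be $K_{t,t}$-free, and first consider a single stage $(\mathcal P,R,H)$. Call an edge $uw$ of $G$ *long* if $\operatorname{dist}_R(u,w)>3$. A *partner map* is a function $f\colon S\to S$, where $S\subseteq V$, such that

- each $s\in S$ is joined to $f(s)$ by a long edge, and
- $f$ is injective on $S\cap P$ for each part $P\in\mathcal P$.

The empty function is a partner map. A partner map is *maximal* if it does not extend to a partner map with a larger domain.

**Lemma 2.** *If $f\colon S\to S$ is a partner map, then $|S\cap P|\le t^2-1$ for every $P\in\mathcal P$.*

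*Proof.* Put $A=S\cap P$. For each $b\in A$, the long edge $bf(b)$ is absent from $H$. Hence $H$ flips the pair consisting of $P$ and the part containing $f(b)$. It follows that, for all $a,b\in A$,

$$
f(b)\notin N(a)\quad\Longrightarrow\quad \operatorname{dist}_R(a,f(b))\le1, \tag{2}
$$

since then either $a=f(b)$ or $af(b)\in E(H)\subseteq R$.

For $a\in A$, let $D(a)=\{b\in A: f(b)\notin N(a)\}$. If $b,c\in D(a)$, then $f(c)\in N(b)$. Otherwise (2) would give

$$
\operatorname{dist}_R(b,f(b))\le \operatorname{dist}_R(b,f(c))+\operatorname{dist}_R(f(c),a)+\operatorname{dist}_R(a,f(b))\le3,
$$

although $bf(b)$ is long. So $D(a)$ and $f(D(a))$ are the sides of a biclique in $G$; they are disjoint because $G$ has no loops. Since $f$ is injective on $A$, we get $|D(a)|\le t-1$.

Suppose that $|A|\ge t^2$, and choose $T\subseteq A$ of size $t$. The set $A'=A\setminus\bigcup_{a\in T}D(a)$ has at least $t^2-t(t-1)=t$ elements. Every vertex of $T$ is adjacent to every vertex of $f(A')$, so $G$ contains $K_{t,t}$, a contradiction. ∎

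**Lemma 3.** *Let $f\colon S\to S$ be a maximal partner map and let $P\in\mathcal P$. If $wx$ is a long edge with $w\in P\setminus S$, then $x\in f(S\cap P)$. In particular, every long edge has an end in $S$.*

*Proof.* Suppose that $x\notin f(S\cap P)$. Extend $f$ by $w\mapsto x$ and, if $x\notin S$, also by $x\mapsto w$. The extension maps its domain into itself. It is still injective on each part, because $x$ was not a value of $f$ on $S\cap P$ and $w$ was not a value of $f$ at all. This contradicts maximality. ∎

*Proof of Theorem 1.* Take a restrained flip sequence $(\mathcal P_i,R_i,H_i)_{i=1}^m$ of radius-$3r$ width $d=\operatorname{mw}_{3r}(G)$.

**The order.** As $i$ increases, long edges stay long and parts only split. So a partner map for stage $i$ is also a partner map for stage $i+1$. We can therefore choose successively, for each $i$, a maximal partner map $f_i\colon S_i\to S_i$ for stage $i$ that extends the previous one.

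At stage $1$ no edge is long, so $S_1=\emptyset$. At stage $m$ every edge is long, and Lemma 3 with $P=\{w\}$ shows that every $w\notin S_m$ is isolated in $G$. Order $V$ so that each of $S_1\subseteq\dots\subseteq S_m$ is a prefix.

**The bound.** Let $S$ be any prefix and let $v\notin S$. We may assume $v\in S_m$, since otherwise $\operatorname{sep}_r(v/S)$ is empty. Then $S_i\subseteq S\subseteq S_{i+1}$ for some $i<m$. Let $B$ be the ball of radius $3r$ around $v$ in $(V,R_i)$. It meets at most $d$ parts of $\mathcal P_{i+1}$, and hence at most $d$ parts of $\mathcal P_i$. Below, "long" refers to stage $i$.

Let $x\in\operatorname{sep}_r(v/S)$, and let $w$ be the vertex preceding $x$ on a witnessing path. The subpath from $v$ to $w$ avoids $S_i$, so by Lemma 3 it has no long edge. Thus $\operatorname{dist}_{R_i}(v,w)\le3(r-1)$, and in particular $w\in B$.

If $wx$ is not long, then $x\in B$. If $wx$ is long, then Lemma 3 gives $x\in f_i(S_i\cap P)$, where $P\in\mathcal P_i$ is the part containing $w$. Therefore

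$$
\operatorname{sep}_r(v/S)\ \subseteq
\bigcup_{\substack{Q\in\mathcal P_{i+1}\\ Q\cap B\ne\emptyset}}(S_{i+1}\cap Q)
\ \ \cup
\bigcup_{\substack{P\in\mathcal P_i\\ P\cap B\ne\emptyset}} f_i(S_i\cap P).
$$

This is a union of at most $2d$ sets, each of size at most $t^2-1$ by Lemma 2. ∎

**Remarks.** The order can be computed from the sequence in polynomial time: at each stage, repeat the extension step of Lemma 3 while it applies. This procedure does not refer to $r$, $d$ or $t$. One order therefore serves all radii, in terms of the corresponding widths of the given sequence.

The proof uses the nesting of the sets $R_i$, which is part of the definition of merge-width. The proof in [1] does not, and so it also applies to the "transient" variant later studied in [2]. We make no claim about that variant.

## 3. Consequences and sharpness

Nothing in this section is needed for Theorem 1.

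### The characterization of bounded expansion

Given a linear order, a vertex $u\le v$ is *weakly $r$-reachable* from $v$ if some path of length at most $r$ from $v$ to $u$ has all its inner vertices greater than $u$. The *weak coloring number* $\operatorname{wcol}_r(G)$ is the minimum, over orders, of the largest number of vertices weakly $r$-reachable from one vertex.

Zhu [7] proved that a class has bounded expansion if and only if $\operatorname{scol}_r$ is bounded on it for each $r$, and that the same holds with $\operatorname{wcol}_r$. For a prefix $S$ and $v\notin S$, all vertices of $\{v\}\cup\operatorname{sep}_r(v/S)$ are weakly $r$-reachable from $v$. So, as observed in [1], we have $\operatorname{scol}_r\le\operatorname{sw}_r+1\le\operatorname{wcol}_r$. Hence a class has bounded expansion exactly when each $\operatorname{sw}_r$ is bounded on it.

**Corollary 4** ([4]). *A class has bounded expansion if and only if it is weakly sparse and has bounded merge-width.*

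*Proof.* The "if" direction follows from Theorem 1. For completeness we include the known proof of the converse, from [4] and [1].

In any order, the last vertex of a copy of $K_{t,t}$ has at least $t$ earlier neighbors. So a class with bounded $\operatorname{sw}_1$ is weakly sparse.

Next, let the order $v_1,\dots,v_n$ witness $\operatorname{sw}_{r+1}(G)=k$, and put $L_j=\{v_1,\dots,v_j\}$ for $0\le j\le n$. Let $\mathcal Q_j$ split $L_j$ into singletons and group the other vertices by their neighborhoods in $L_j$. Let $F_j$ be $G$ with all edges incident with $L_j$ removed; this is a $\mathcal Q_j$-flip of $G$. The stage $(\{V\},\binom V2,G)$, followed by the stages $(\mathcal Q_j,E(F_j),F_j)$ for $0\le j\le n$, is a restrained flip sequence. Its first step has width $1$.

For $j<n$, consider the ball of radius $r$ around a vertex $v$ in $F_j$. If $v\in L_j$, the ball is $\{v\}$. Otherwise every vertex $u$ of the ball lies outside $L_j$ and satisfies

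$$
N(u)\cap L_{j+1}\subseteq\operatorname{sep}_{r+1}(v/L_j)\cup\{v_{j+1}\}.
$$

Unless $u=v_{j+1}$, the set on the left determines the part of $u$ in $\mathcal Q_{j+1}$. Hence $\operatorname{mw}_r(G)\le2^{k+1}+1$. ∎

### Simulating a flip by deletions

Applied to a single stage, the two lemmas recover the simulation of a flip by vertex deletions [1, Lemma 1.1]. They also bound the number of deletions within each part.

**Corollary 5.** *Let $H$ be a $\mathcal P$-flip of a $K_{t,t}$-free graph $G$. There is a set $S$, with at most $t^2-1$ vertices in each part of $\mathcal P$, such that $\operatorname{dist}_H(u,v)\le3\operatorname{dist}_{G-S}(u,v)$ for all $u,v\notin S$.*

*Proof.* Let $S$ be the domain of a maximal partner map for the stage $(\mathcal P,E(H),H)$. Lemma 2 gives the size bound. By Lemma 3, the ends of every edge of $G-S$ are at distance at most $3$ in $H$. ∎

Here $S$ depends on $H$. The set in [1, Lemma 3.1] works for all $\mathcal P$-flips at once, but is bounded only in total size.

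### Sharpness

For $r\ge2$, the dependence on merge-width in Theorem 1 is optimal, and the whole bound is optimal up to a factor $O(t)$.

**Proposition 6.** *For all $t\ge2$ and $d\ge4$ there is a $K_{t,t}$-free graph $G$ with $\operatorname{mw}_r(G)\le d$ for all $r$, and $\operatorname{sw}_r(G)\ge(d-3)(t-1)$ for all $r\ge2$.*

*Proof.* Subdivide every edge of $K_{d-2}$ once. Form $G$ by replacing each vertex with an independent set of size $t-1$, called a *bag*, and each edge with a biclique. Call the bags of the original $d-2$ vertices *branch bags*, and let $M_1,\dots,M_q$ be the other bags.

Each side of a $K_{t,t}$ in $G$ would meet at least two bags, and no bag could meet both sides. This would give a $4$-cycle in the subdivided clique, which has none. So $G$ is $K_{t,t}$-free.

Given any order, let $v$ be the last vertex lying in a branch bag, and let $S$ be the set of its predecessors. Consider another branch bag $U$ and the bag $M_j$ joining it to the bag of $v$. If $M_j\subseteq S$, then $M_j\subseteq\operatorname{sep}_2(v/S)$. Otherwise $U\subseteq\operatorname{sep}_2(v/S)$. The $d-3$ choices of $U$ give $|\operatorname{sep}_2(v/S)|\ge(d-3)(t-1)$.

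For $0\le j\le q$, put $Z_j=M_{j+1}\cup\dots\cup M_q$. Let $\mathcal Q_j$ consist of the branch bags, the bags $M_1,\dots,M_j$, and $Z_j$ if it is nonempty. Let $F_j$ keep only the edges of $G$ incident with $Z_j$; this is a $\mathcal Q_j$-flip of $G$. Start with $(\{V\},\binom V2,G)$, continue with $(\mathcal Q_j,E(F_j),F_j)$ for $0\le j\le q$, and finally split into singletons, keeping the edgeless graph $F_q$.

The first step has width $d-1$ and the last has width $1$. For $j<q$, a ball in $F_j$ is either a single vertex or lies in the union of the branch bags, $M_{j+1}$ and $Z_{j+1}$. It therefore meets at most $d$ parts of $\mathcal Q_{j+1}$. ∎
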